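\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem*{que}{Question}
\newtheorem*{thmintr}{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{assmt}[dfn]{Assumption}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\CSpin}{CSpin}
\DeclareMathOperator{\SO}{SO}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Kg}{\mathbb{K}}
\renewcommand{\O}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Av}{\mathcal A}
\newcommand{\lr}{\rightarrow}

\title{Extending Kuga-Satake Morphisms by Taylor Expansion}
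\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Kuga-Satake morphisms, abelian schemes}
\subjclass[2020]{14J28, 14K10, 11G18}

\begin{document}

\begin{abstract}
A theorem of Rizov says that the Kuga-Satake morphism, from a moduli space of
polarized K3 surfaces to a moduli space of polarized abelian varieties, extends
from a number field to an explicit localization of its ring of integers. His
proof rests on a purity theorem for abelian schemes. In this note we give a
short proof which assumes no such theorem. We show directly that the Taylor
coefficients of the morphism are integral. This can be tested on lines, and on
a line it follows from classical theorems of Raynaud and Serre-Tate, applied on
a smaller disc.
\end{abstract}

\maketitle

\section*{Introduction}

The construction of Kuga and Satake turns the primitive cohomology of a
polarized complex K3 surface into an abelian variety of dimension $g=2^{19}$.
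It uses Hodge theory, so it has no immediate meaning in characteristic $p$.
Rizov \cite{Riz-KS} gives it one by means of moduli spaces. Let
$\Fk_{2d,n^{\rm sp}}$ classify primitively polarized K3 surfaces of degree $2d$
with a spin level $n$-structure, and let $\Av_{g,d',n}$ classify
$g$-dimensional abelian varieties with a polarization of degree ${d'}^2$ and a
level $n$-structure. After two auxiliary choices $a$ and $\gamma$, recalled in
Section \ref{KSdef}, the construction becomes a morphism
$f^{ks}_{d,a,n,\gamma,E_n}$ between these spaces over an abelian number field
$E_n$. The main result of \cite{Riz-KS} reads as follows.

\begin{thmintr}
Let $d\geq 1$ and $n\geq 3$. Put $N=2dd'nl$, where $l$ is the product of the
primes $p$ having ramification index at least $p-1$ in $E_n$. Then there is
exactly one morphism
\[
 f^{ks}_{d,a,n,\gamma}\colon \Fk_{2d,n^{\rm sp}}\otimes\O_{E_n}[1/N]\lr
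 \Av_{g,d',n}\otimes\O_{E_n}[1/N]
\]
whose generic fiber is $f^{ks}_{d,a,n,\gamma,E_n}$.
\end{thmintr}

Rizov extends the morphism outside a subset of codimension two and then quotes
a purity theorem of Faltings for abelian schemes (Lemma 3.6 in \cite{Mo}). Most
of the work lies in that theorem, whose proof has three parts. One first
extends the $p$-divisible group when the base has dimension two. One then
passes to higher dimension by induction, using deformation theory. Finally one
recovers the abelian scheme from its $p$-divisible group. This takes a toroidal
compactification or de Jong's good reduction criterion, together with Zariski's
connectedness theorem, Tate's theorem on homomorphisms of $p$-divisible groups
and Serre-Tate theory (see Proposition 4.1 and Remark 4.2 in \cite{Va}). The
original induction contained an error, as explained in the introduction of
\cite{GV}. A complete proof, of a stronger statement, is due to Vasiu and Zink
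(Corollary 5 in \cite{VZ}).

The later treatments of the Kuga-Satake morphism in \cite{Mau} and \cite{MP}
depend on the same purity theorem. There are also extension theorems for
morphisms to more general Shimura varieties. That of Bakker, Shankar and
Tsimerman \cite{BST} uses Fontaine-Laffaille modules, ampleness and again an
induction on the dimension, and that of Madapusi and Youcis \cite{MY} uses
prismatic methods. One is led to the following question.

\begin{que}
Can one see directly that the Kuga-Satake morphism has no denominators?
\end{que}

We show that one can. Near a point of characteristic $p$ the morphism is given
by power series with coefficients in a $p$-adic field, and we must prove that
these lie in its ring of integers $R$. Two observations suffice.

First, a power series has integral coefficients as soon as its restrictions to
all lines through the origin do. So there is no induction, and we may work over
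$R[[t]]$.

Second, for a suitable $c\in R$ the morphism is defined over $R[[t/c]]$, simply
because one can clear denominators. So on a smaller disc the abelian scheme we
want already exists, and no compactification or blow-up is needed to find it.
By Raynaud's theorem its $p$-divisible group comes from the subring $R[[t]]$.
By the Serre-Tate theorem so does the abelian scheme.

We have not seen these two reductions used for this problem, although testing a
power series on lines is an old device in several complex variables. The other
ideas are borrowed. Extending the $p^i$-torsion over a two-dimensional base and
controlling it by Raynaud's theorem is the idea of Faltings in \cite{Mo}.
Serre-Tate theory is applied to extension problems in Ch.~V, \S 6 of \cite{FC}
and in \cite{Va}. Lemma \ref{torsion} is a variant of the good reduction
argument of Deligne (\S 6.6 in \cite{De-K3}) and Andr\'e (Lemma 9.3.1 in
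\cite{An}), which Rizov also uses. From \cite{Riz-KS} we take only the
definition of the morphism to be extended.

\medskip
\noindent{\bf Notations and conventions}
\medskip

We fix $n\geq 3$ and write $\Av$ for $\Av_{g,d',n}$. It is a separated scheme
of finite type over $\Z[1/n]$ (Theorem 7.9 in \cite{MFK} and the remark after
it). For a point $f$ of $\Av$ with values in a scheme, $A_f$ denotes the
corresponding abelian scheme. If $\Lambda\subset\Lambda'$ are rings, then
$\Av(\Lambda)\lr\Av(\Lambda')$ is injective by separatedness, and we treat it
as an inclusion. All group schemes are commutative. A subscript $\Q$ denotes
base change from $\Z$ to $\Q$.

\section{Integral points of moduli spaces of abelian varieties}

\subsection{Classical results}
We will use the following four facts. In the first two the residue field is
arbitrary.

\begin{itemize}
\item[(A)] \emph{N\'eron-Ogg-Shafarevich.} An abelian variety over the fraction
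field of a discrete valuation ring has good reduction if, for some prime $q$
invertible in that ring, inertia acts trivially on its $q$-power torsion. See
Theorem 5 in \S 7.4 of \cite{BLR}.

\item[(B)] \emph{Raynaud.} Over a discrete valuation ring of mixed
characteristic $(0,p)$ and absolute ramification index $e<p-1$, every
homomorphism between the generic fibers of two finite flat group schemes of
$p$-power order extends uniquely. See Corollaire 3.3.6 in \cite{Ra}.

\item[(C)] \emph{Grothendieck, Serre-Tate.} Let $R$ be a complete discrete
valuation ring with algebraically closed residue field $k$ of characteristic
$p$, and let $A_0$ be an abelian variety over $k$. The functor of deformations
of $A_0$ to artinian local $R$-algebras with residue field $k$ is
pro-represented by a power series ring over $R$. The map
$A\mapsto A[p^\infty]$ identifies it with the functor of deformations of
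$A_0[p^\infty]$. See Theorem 2.2.1 in \cite{Oo} and Theorem 1.2.1 in \cite{Ka}.

\item[(D)] Over a regular local ring of dimension two, finitely generated
reflexive modules are free. Hence restriction to the complement of the closed
point is an equivalence on vector bundles. As it respects tensor products, it
is also an equivalence on finite flat group schemes. See Lemma 6.2 in Ch.~V of
\cite{FC} or Fact 1 in \cite{GV}.
\end{itemize}

\subsection{Two criteria for integrality}
We restate (A) and (C) in terms of points of $\Av$. The first lemma is
standard.

\begin{lem}\label{dvr}
Let $R$ be a discrete valuation ring with fraction field $K$, and let $q$ be a
prime with $nq\in R^\times$. If $f\in\Av(K)$ and all $q$-power torsion points
of $A_f$ are $K$-rational, then $f\in\Av(R)$.
\end{lem}

\begin{proof}
By (A), $A_f$ extends to an abelian scheme $A$ over $R$. The level structure
extends because $A[n]$ is finite \'etale. By the N\'eron property the
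polarization extends to a homomorphism $\mu\colon A\lr A^t$, and so does the
isogeny ${d'}^2\mu^{-1}$. Thus $\mu$ is an isogeny.

Let $\M$ be the pull-back of the Poincar\'e bundle by $(\id,\mu)$, so that
$\varphi_\M=2\mu$. On the generic fiber $\M$ is ample and hence has a non-zero
section. By semicontinuity it has one on the special fiber. As $\varphi_\M$ has
finite kernel, $\M$ is ample there too (\S 6, Application 1 in \cite{Mu}). So
$2\mu$ is a polarization, and therefore $\mu$ is one (\S 23, Theorem 3 in
\cite{Mu}).
\end{proof}

\begin{lem}\label{subring}
Let $R$ and $k$ be as in {\rm (C)}, and let $\Lambda\subset\Lambda'$ be a local
inclusion of complete noetherian local $R$-algebras with residue field $k$. Let
$f\in\Av(\Lambda')$. If $A_f[p^\infty]\cong H\otimes_\Lambda\Lambda'$ for a
$p$-divisible group $H$ over $\Lambda$, then $f\in\Av(\Lambda)$.
\end{lem}

\begin{proof}
Let $y\in\Av(k)$ be the reduction of $f$ and let $Q$ be the completed local
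ring of $\Av\otimes R$ at $y$. Then $f$ is given by a homomorphism
$Q\lr\Lambda'$. Let $D$ be the universal deformation ring of the unpolarized
abelian variety $A_y$. A polarization and a level structure lift in at most one
way to a deformation of $A_y$. So forgetting them is injective on tangent
spaces, and the corresponding homomorphism $D\lr Q$ is surjective.

The given isomorphism makes $H$ a deformation of $A_y[p^\infty]$. By (C) it is
classified by a homomorphism $D\lr\Lambda$. The composites
$D\lr\Lambda\subset\Lambda'$ and $D\lr Q\lr\Lambda'$ are equal, as both
classify $A_f[p^\infty]$. Hence the image of $Q$ lies in $\Lambda$.
\end{proof}

\section{Kuga-Satake morphisms in characteristic zero}

\subsection{The definition}\label{KSdef}
Let $L$ be the primitive cohomology lattice of a primitively polarized K3
surface of degree $2d$, and let $C^+(L)$ be its even Clifford algebra. Put
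$G=\SO(L_\Q)$ and $G_1=\CSpin(L_\Q)$. Conjugation gives a homomorphism
$\alpha\colon G_1\lr G$ whose kernel consists of the scalars. Left
multiplication gives a representation $\beta$ of $G_1$ on $C^+(L)_\Q$.

Let $m$ run through $n,n^2,n^3,\dots$. Denote by $\Kg^{\rm sp}_m$ the group of
elements of $G_1(\A_f)$ which are units of $C^+(L)\otimes\hat\Z$ congruent to
$1$ modulo $m$. Its image $\Kg^{\rm a}_m=\alpha(\Kg^{\rm sp}_m)$ is a compact
open subgroup of $G(\A_f)$ which preserves $L\otimes\hat\Z$ and acts trivially
on $L/mL$. Let $\tilde S_m$ and $S_m$ be the canonical models over $\Q$ of the
Shimura varieties of $G_1$ and $G$ at these levels. Congruence subgroups of
level $n\geq3$ are torsion free, so the projections $\tilde S_m\lr\tilde S_n$
and $S_m\lr S_n$ are torsors under the constant groups
$\Kg^{\rm sp}_n/\Kg^{\rm sp}_m$ and $\Kg^{\rm a}_n/\Kg^{\rm a}_m$.

Let $\iota$ be the canonical involution of $C^+(L)$. One fixes an element $a$
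with $\iota(a)=-a$ such that $(x,y)\mapsto{\rm tr}(\iota(x)ya)$ polarizes, up
to sign, the Kuga-Satake Hodge structures on $C^+(L)$ (see \S 4 in
\cite{De-K3}). This choice determines $d'$. By functoriality of canonical
models \cite{De-Sh} we get morphisms over $\Q$
\[
 S_m\xleftarrow{\ \alpha\ }\tilde S_m\xrightarrow{\ \beta\ }\Av_{g,d',m,\Q}
\]
which commute with the projections. They are equivariant: an element
$\kappa\in\Kg^{\rm sp}_n$ acts on the left-hand side through $\alpha(\kappa)$,
and on the right-hand side by changing the level structure by $\beta(\kappa)$.

The moduli space $\Fk_m:=\Fk_{2d,m^{\rm sp}}$ is a smooth algebraic space over
$\Z[1/2dn]$ (Sections 5 and 6 in \cite{Riz-M}). Over a connected base, a spin
level $m$-structure is a $\Kg^{\rm a}_m$-orbit of trivializations of the
primitive \'etale cohomology of a geometric fiber, at the primes dividing
$2dn$, which is stable under the fundamental group. By the main theorem of
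\cite{Riz-CM} the period maps are morphisms
\[
 j\colon\Fk_{m,\Q}\lr S_m
\]
over $\Q$ (see also \cite{Ta}). They commute with the projections, as one sees
on complex points.

\begin{dfn}\label{KS}
Let $u\colon U\lr\Fk_n$ be a morphism of algebraic spaces. A \emph{Kuga-Satake
morphism for $u$} is a morphism $f=\beta\circ z\colon U_\Q\lr\Av$, where
$z\colon U_\Q\lr\tilde S_n$ satisfies $\alpha\circ z=j\circ u_\Q$.
\end{dfn}

This notion is stable under pull-back along any morphism $U'\lr U$.

\begin{exa}\label{Rizov}
In Section 2.5 of \cite{Riz-KS} the datum $\gamma$ serves to select a section
$\delta_\gamma$ of $\alpha\colon\tilde S_n\lr S_n$ over $E_n$, and
$f^{ks}_{d,a,n,\gamma,E_n}$ is defined as $\beta\circ\delta_\gamma\circ j$. So
it is a Kuga-Satake morphism for the projection
$\Fk_n\otimes\O_{E_n}[1/N]\lr\Fk_n$, with $z=\delta_\gamma\circ j$.
\end{exa}

\subsection{Torsion points}
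Let $q$ be an odd prime divisor of $n$ if there is one, and let $q=2$
otherwise. Since $n\geq3$, in both cases $q$ divides $n$ and
$-1\not\equiv1\pmod{n\Z_q}$. The next lemma is all that we need to know about
Kuga-Satake morphisms.

\begin{lem}\label{torsion}
Let $\Lambda$ be a strictly henselian regular local ring whose fraction field
$F$ has characteristic zero. Let $f\in\Av(\Lambda_\Q)$ be a Kuga-Satake
morphism for some $u\in\Fk_n(\Lambda)$. Then $A_f[q^i]$ is a constant group
scheme for every $i$.
\end{lem}

\begin{proof}
These group schemes are finite \'etale over the normal domain $\Lambda_\Q$. So
it is enough to show that every $\sigma\in\Gal(\bar F/F)$ acts trivially on the
Tate module $T=T_q(A_{f,\bar F})$.

Write $f=\beta\circ z$ as in Definition \ref{KS}, and choose compatible points
$z_m\in\tilde S_m(\bar F)$ above $z$. As $\Kg^{\rm sp}_n$ is compact, it
contains an element $\kappa$ with $\sigma(z_m)=z_m\kappa$ for all $m$.

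The fundamental group of $\Spec(\Lambda)$ is trivial. Hence any
$\Kg^{\rm a}_m$-orbit inside the level structure of $u$ defines a lift of $u$
to $\Fk_m(\Lambda)$. Applying $j$, we get an $F$-rational point in the fiber of
$S_m\lr S_n$ over $\alpha(z)\in S_n(F)$. This fiber is a torsor under a
constant group, so all its points are $F$-rational. In particular
\[
 \alpha(z_m)=\sigma(\alpha(z_m))=\alpha(z_m)\,\alpha(\kappa),
\]
and so $\alpha(\kappa)\in\Kg^{\rm a}_m$ for all $m$. It follows that the
$q$-component $\kappa_q$ satisfies $\alpha(\kappa_q)=1$, that is, $\kappa_q$ is
a scalar.

The points $\beta(z_m)$ define a basis of $T$, which $\sigma$ changes by
$\beta(\kappa_q)$. Thus $\sigma$ acts on $T$ as a scalar
$\lambda\in1+n\Z_q$. The polarization gives a non-zero Galois equivariant
pairing $T\times T\lr\Z_q(1)$, and $\Lambda$ contains all roots of unity of
$q$-power order. Hence $\lambda^2=1$, and $\lambda=1$ by the choice of $q$.
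\end{proof}

\section{Extension to mixed characteristic}

Section \ref{local} concerns an arbitrary family of abelian varieties over a
power series ring, and $g$ and $d'$ may be any positive integers there. In
Section \ref{global} we apply it to the local rings of the moduli space of K3
surfaces.

\subsection{Integrality of Taylor coefficients}\label{local}
Throughout this section:
\begin{itemize}
\item $R$ is a complete discrete valuation ring of mixed characteristic $(0,p)$
with $p\nmid n$, with uniformizer $\pi$, fraction field $K$ and algebraically
closed residue field $k$;
\item $e$ is the absolute ramification index of $R$;
\item $\Lambda=R[[t_1,\dots,t_r]]$, and $f$ is a point of $\Av(\Lambda[1/p])$.
\end{itemize}

\begin{assmt}\label{const}
For some prime $q\neq p$, all the group schemes $A_f[q^i]$ are constant.
\end{assmt}

\begin{prp}\label{ext}
If $e<p-1$ and $f$ satisfies Assumption \ref{const}, then $f\in\Av(\Lambda)$.
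\end{prp}

\begin{proof}
Step 1 reformulates the claim. Steps 2--4 prove it for $r=1$, and Step 5
deduces the general case.

\medskip
\noindent{\bf Step 1:} \emph{The Taylor expansion.}
By Lemma \ref{dvr} the value $f(0)\in\Av(K)$ of $f$ at the origin lies in
$\Av(R)$. Choose an affine open subscheme $\Spec(B)$ of $\Av$ containing the
image of $\Spec(R)$. The local ring of $\Lambda[1/p]$ at the origin is
$\Lambda_{(t_1,\dots,t_r)}$, so $f$ induces a homomorphism
\[
 \phi\colon B\lr\Lambda_{(t_1,\dots,t_r)}\subset K[[t_1,\dots,t_r]].
\]
The series in its image have constant term in $R$. We have
\begin{equation}\label{crit}
 f\in\Av(\Lambda)\quad\Longleftrightarrow\quad\phi(B)\subset\Lambda.
\end{equation}
Indeed, if $\phi(B)\subset\Lambda$, then $\phi$ defines a point of
$\Av(\Lambda)$ which equals $f$ in $\Av(K[[t_1,\dots,t_r]])$. Conversely, an
extension of $f$ sends the closed point of $\Spec(\Lambda)$ to the reduction of
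$f(0)$, and so it factors through $\Spec(B)$.

\medskip
\noindent{\bf Step 2:} \emph{A smaller disc.}
Let $\Lambda=R[[t]]$. Choose finitely many generators of the ring $B$ and write
their images under $\phi$ as $x_\nu/y_\nu$, with $x_\nu,y_\nu\in\Lambda$ and
$y_\nu(0)\neq0$. Let $c\in R$ be the product of the $y_\nu(0)$, and put
\[
 s=t/c,\qquad \Lambda\subset\Lambda':=R[[s]]\subset K[[t]].
\]
Since $t=cs$ and $x_\nu(0)/y_\nu(0)\in R$, we have
$x_\nu/y_\nu(0)\in\Lambda'$ and $y_\nu/y_\nu(0)\in1+s\Lambda'$. Hence
$\phi(B)\subset\Lambda'$. This gives a point $f'\in\Av(\Lambda')$ which agrees
with $f$ over $K[[t]]$, and therefore over $\Lambda'[1/p]$. Write $A'=A_{f'}$.
By Lemma \ref{subring} it remains to show that $A'[p^\infty]$ comes from a
$p$-divisible group over $\Lambda$.

\medskip
\noindent{\bf Step 3:} \emph{Finite flat group schemes over $\Lambda$.}
The complement $V$ of the closed point in $\Spec(\Lambda)$ consists of
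$\Spec(\Lambda[1/p])$ and the point $(\pi)$. By Lemma \ref{dvr}, $f$ extends to
the discrete valuation ring $\Lambda_{(\pi)}$. Since $\Av$ is of finite type
and separated, this extension spreads to a neighborhood of $(\pi)$ and glues
with $f$. So $A_f$ extends to an abelian scheme $A_V$ over $V$. By (D) the
inductive system of the $A_V[p^i]$ extends to an inductive system
\[
 H_1\lr H_2\lr H_3\lr\cdots
\]
of finite flat group schemes over $\Lambda$. The group $H_i$ has order
$p^{2gi}$ and is killed by $p^i$.

\medskip
\noindent{\bf Step 4:} \emph{Comparison on the smaller disc.}
As $f$ and $f'$ agree over $\Lambda'[1/p]$, over this ring we have isomorphisms
\begin{equation}\label{comp}
 H_i\otimes_\Lambda\Lambda'\cong A'[p^i]
\end{equation}
compatible with the transition maps. The Hopf algebras of both sides are free
over $\Lambda'$. After a choice of bases, \eqref{comp} and its inverse are thus
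given by matrices with entries in $\Lambda'[1/p]$. The discrete valuation ring
$\Lambda'_{(\pi)}$ has ramification index $e<p-1$, so by (B) these entries also
lie in $\Lambda'_{(\pi)}$. But $\Lambda'[1/p]\cap\Lambda'_{(\pi)}=\Lambda'$.
Hence \eqref{comp} is an isomorphism of inductive systems over $\Lambda'$.

The inclusion $\Lambda\subset\Lambda'$ is local and both rings have residue
field $k$. So \eqref{comp} shows that $H_i\lr H_{i+1}[p^i]$ is an isomorphism
on the closed fiber. On coordinate rings it is a map from a finite
$\Lambda$-module to a finite free one, and it is bijective modulo the maximal
ideal. By Nakayama's lemma such a map is surjective, hence split, and hence
bijective. Therefore $H=(H_i)$ is a $p$-divisible group over $\Lambda$, and
$H\otimes_\Lambda\Lambda'\cong A'[p^\infty]$. This settles the case $r=1$.

\medskip
\noindent{\bf Step 5:} \emph{Restriction to lines.}
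Let $r$ be arbitrary. Take $b\in B$ and write $\phi(b)=\sum_{i\geq0}P_i$, where
$P_i\in K[t_1,\dots,t_r]$ is homogeneous of degree $i$. For $v\in R^r$ let
$f_v\in\Av(R[[t]][1/p])$ be obtained from $f$ by the substitution
$(t_1,\dots,t_r)=(v_1t,\dots,v_rt)$. It satisfies Assumption \ref{const}, so
$f_v\in\Av(R[[t]])$ by the case $r=1$. As $f_v(0)=f(0)$, we can apply
\eqref{crit} to $f_v$ with the same ring $B$, and we find
\[
 \sum_{i\geq0}P_i(v)\,t^i\in R[[t]].
\]
Thus $P_i(R^r)\subset R$ for every $i$. Suppose that some $P_i$ has a
coefficient outside $R$. Then for a suitable $h>0$ the polynomial $\pi^hP_i$
has coefficients in $R$, and its reduction is a non-zero polynomial vanishing
on $k^r$. This is impossible because $k$ is infinite. Hence
$\phi(B)\subset\Lambda$, and \eqref{crit} gives $f\in\Av(\Lambda)$.
\end{proof}

\subsection{Application to Kuga-Satake morphisms}\label{global}
By Example \ref{Rizov}, the theorem of the introduction is the case $E=E_n$,
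$N=2dd'nl$ and $U=\Fk_n\otimes\O_{E_n}[1/N]$ of the following one.

\begin{thm}\label{main}
Let $E$ be a number field. Let $N$ be a positive multiple of $2dn$ such that,
for $p\nmid N$, all primes of $E$ above $p$ have ramification index less than
$p-1$. Let $U$ be a smooth algebraic space over $\O_E[1/N]$ and let
$f\colon U_\Q\lr\Av$ be a Kuga-Satake morphism for some $u\colon U\lr\Fk_n$.
Then $f$ extends uniquely to a morphism $U\lr\Av$, or equivalently to a
morphism $U\lr\Av\otimes\O_E[1/N]$ over $\O_E[1/N]$.
\end{thm}

\begin{proof}
Since $U$ is flat over $\Z$ and $\Av$ is separated, there is at most one
extension. The same holds over every scheme \'etale over $U$. So extensions
found \'etale locally will glue, and we may assume that $U$ is an integral
affine scheme.

Let $x$ be a closed point of $U$. Its residue field is finite, of some
characteristic $p\nmid N$. Let $\Lambda$ be the completion of the strict
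henselization of $\O_{U,x}$. By smoothness $\Lambda\cong R[[t_1,\dots,t_r]]$,
where $R$ is the completed strict henselization of $\O_E$ at the prime below
$x$. The ring $R$ has algebraically closed residue field and ramification index
less than $p-1$. By Lemma \ref{torsion} the pull-back of $f$ to
$\Lambda_\Q=\Lambda[1/p]$ satisfies Assumption \ref{const}. By Proposition
\ref{ext} it lies in $\Av(\Lambda)$.

This point factors through an affine open subscheme $\Spec(B)$ of $\Av$. Over
$\Frac(\Lambda)$ it comes from the generic point of $U$. So the homomorphism
$B\lr\Lambda$ takes its values in
\[
 \Lambda\cap\Frac(\O_{U,x})=\O_{U,x},
\]
where the equality holds because $\Lambda$ is faithfully flat over $\O_{U,x}$.
As $B$ is finitely generated, we obtain a morphism from an open neighborhood of
$x$ to $\Av$. It agrees with $f$ at the generic point, and hence wherever both
are defined. These neighborhoods cover $U$, which proves the theorem.
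\end{proof}

\begin{rem}
The factor $d'$ of $N$ plays no role in the proof. The bound $e<p-1$ is used
once, in Step 4. Some bound is needed in Proposition \ref{ext}: Vasiu and Zink
prove purity also for $e=p-1$, a case we do not treat, and show that it fails
for $e\geq p$ (Corollary 5 and Theorem 28 in \cite{VZ}).
\end{rem}

\begin{rem}
The morphism in characteristic zero is part of the data of the theorem. We have
allowed arbitrary $U$ and $z$ in Definition \ref{KS} because a section
$\delta_\gamma$ does not exist for every $n$, a point not noted in
\cite{Riz-KS}. For example, let $n=15$ and let $w\in G_1(\A_f)$ be the scalar
equal to $-1$ at $5$ and to $1$ elsewhere. As $w\notin\Q^\times\Kg^{\rm sp}_n$,
it acts on $\tilde S_n$ over $S_n$ without fixed points. As its spinor norm is
$1$, it preserves each geometric connected component. So $\alpha$ is injective
on no component and has no section. Theorem \ref{main} applies whenever the
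morphism of \cite{Riz-KS} is defined and, for every $n\geq3$, to any family
over a smooth base whose period map lifts to $\tilde S_n$.
\end{rem}

\end{document}
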